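\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{A pyramid is as Ramsey as its base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moore and Mirabi proved that a Euclidean Ramsey set $B$ stays Ramsey when a point $z$ outside its affine hull is added. We show that the new point costs very little. If some set of at most $e^{cN}$ points of $\RR^N$ forces a monochromatic copy of $B$ in every $r$-colouring, then $\RR^N$ forces a monochromatic copy of $B\cup\{z\}$, with the same $N$ and the same $r$. For the density problem no restriction on size is needed: the density that forces $B\cup\{z\}$ in dimension $Cn$ is at most twice the density that forces $B$ in dimension $n$. This is best possible apart from the constants. We also prove that isosceles trapezoids, and hence all iterated pyramids over them, are exponentially Ramsey.
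\end{abstract}

\section{Introduction}

For Euclidean sets $S$ and $T$, write $S\xrightarrow{r}T$ when every colouring of $S$ with $r$ colours has a colour class containing a congruent copy of $T$. A finite set $T$ is \emph{Ramsey} if for each $r$ we have $\RR^n\xrightarrow{r}T$ for some $n$. By compactness, there is then a finite $W\subseteq\RR^n$ with $W\xrightarrow{r}T$, which we call a \emph{witness}. These notions go back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS}.

It was long conjectured that the Ramsey sets are either the spherical sets or the subtransitive sets (see \cite{LRW}). P\'alv\"olgyi \cite{Palvolgyi} recently disproved the first conjecture. A preprint of OpenAI \cite{OpenAIRamsey} disproves the second, and characterises the Ramsey sets by an algebraic condition. That characterisation is qualitative, and much less is known about how the dimension depends on $r$. In the best case $T$ is \emph{exponentially Ramsey}, meaning that dimension $O(\log r)$ suffices. Frankl and R\"odl \cite{FR90} proved this for simplices and their Cartesian products, and subsets of such products are the only examples we know of in the literature.

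Our starting point is the following theorem, conjectured by Ivan, Leader and Walters \cite{ILW} and proved by Moore and, independently, by Mirabi.

\begin{theorem}[\cite{Moore,Mirabi}]\label{thm:moore}
If $B$ is Ramsey and $z\notin\aff(B)$, then $B\cup\{z\}$ is Ramsey.
\end{theorem}

Both proofs are expensive in dimension. Moore applies the product theorem once for each colour, each time to a simplex as large as the previous witness. Mirabi uses a Cartesian power of the base together with the orbit-gluing theorem of K\v{r}\'i\v{z} \cite{Kriz91}. We show that, once the dimension exceeds a constant times the logarithm of the size of a witness for the base, the apex costs nothing at all.

\begin{theorem}\label{thm:colour}
Let $B$ be a finite Euclidean set with $|B|\ge2$, let $z\notin\aff(B)$, and put $X=B\cup\{z\}$. There is a constant $C=C(B,z)$ such that for all $N$ and $r$, and every finite $W\subseteq\RR^N$,
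$$
W\xrightarrow{r}B\quad\text{and}\quad N\ge C\log|W|\qquad\Longrightarrow\qquad \RR^N\xrightarrow{r}X .
$$
\end{theorem}

Thus a witness for $B$ with $M$ points in $\RR^n$ settles the problem for $X$ in dimension $\max\{n,\lceil C\log M\rceil\}$. In particular, Theorem~\ref{thm:moore} follows.

For the density problem we can remove the dependence on the size of the witness. Call a set \emph{$T$-free} if it contains no congruent copy of $T$, and define
$$
\alpha_n(T)=\inf_{Y}\ \max\Bigl\{\frac{|Z|}{|Y|}: Z\subseteq Y\text{ is $T$-free}\Bigr\},
$$
where $Y$ ranges over the nonempty finite subsets of $\RR^n$. If $\alpha_n(T)<1/r$, then $\RR^n\xrightarrow{r}T$.

\begin{theorem}\label{thm:density}
Let $B$, $z$ and $X$ be as in Theorem~\ref{thm:colour}. There is a constant $C=C(B,z)$ such that, whenever $n\ge1$ and $N\ge Cn$,
$$
\alpha_N(B)\le\alpha_N(X)\le\bigl(1+e^{-N/C}\bigr)\,\alpha_n(B).
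$$
\end{theorem}

So $\alpha_n(B)$ and $\alpha_n(X)$ have the same limit, and approach it at the same rate up to a constant factor in the dimension. That factor cannot be avoided: we show at the end of Section~\ref{sec:density} that it must tend to infinity as a triangle becomes flat.

It is natural to hope that $\RR^n\xrightarrow{r}B$ always implies $\RR^{Cn}\xrightarrow{r}X$, and we have not been able to decide this. Theorem~\ref{thm:colour} gives it when the witnesses have at most exponential size. For arbitrary witnesses we lose a logarithmic factor in the number of colours.

\begin{corollary}\label{cor:log}
Let $C$ be as in Theorem~\ref{thm:density}. If $W\subseteq\RR^n$ is finite and $W\xrightarrow{r'}B$ for some $r'>2r\log|W|$, then $\RR^N\xrightarrow{r}X$ for all $N\ge Cn$.
\end{corollary}

Theorem~\ref{thm:density} can be iterated. Starting from two points, it recovers the exponential bound of Frankl and R\"odl for simplices. To obtain new examples we need a new base. K\v{r}\'i\v{z} \cite{Kriz92} proved that isosceles trapezoids are Ramsey, and we strengthen this to

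\begin{theorem}\label{thm:trapezoid}
Let $T$ be an isosceles trapezoid which is not a rectangle. Let $X$ be $T$ itself, or any set obtained from $T$ by repeatedly adding a point outside the current affine hull. Then $\alpha_N(X)\le e^{-cN}$ for some $c>0$ and all large $N$, so $X$ is exponentially Ramsey. No such $X$ is congruent to a subset of a product of simplices.
\end{theorem}

The proofs use three earlier ideas. The first is the forbidden distance theorem of Frankl and R\"odl \cite{FR87}. The second is Falconer's Fourier-analytic estimate for integrals over planes of large dimension \cite{Falconer}. The third is to pass from arbitrary colourings to measurable ones by projecting onto continuous vectors. This was done for unit distances in the plane by OpenAI \cite{OpenAIPlane}. For related work see \cite{Davies,LiSu,KKV,Hyperbolic}, the last of which, like our proof, averages over small perturbations that keep a distance fixed. We prove the versions of the second and third that we need, and we do not use the characterisation in \cite{OpenAIRamsey}.

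\section{Preliminaries}

We write $S(V)$ for the unit sphere of a linear space $V$, and every sphere carries its uniform probability measure. An \emph{embedding} is a linear isometry $g:\RR^n\to\RR^N$, with adjoint $g^\top$. A \emph{random embedding} is drawn from the Haar measure. Logarithms are natural. Our combinatorial input is

\begin{theorem}[{Forbidden distance theorem \cite[Theorem 1.10]{FR87}}]\label{thm:FR}
For every $0<\beta<1/2$ there is $c>0$ with the following property. If $t$ is even and $\beta k<t<(1-\beta)k$, then a subset of $\{-1,1\}^k$ with no two points at Hamming distance $t$ has density at most $e^{-ck}$.
\end{theorem}

It has a standard consequence on the sphere.

\begin{lemma}\label{lem:sphere}
For every $0<\beta<1/2$ there is $c>0$ such that the following holds for $k>4/\beta$ and $\beta\le\gamma\le1-\beta$. Let $E\subseteq S(\RR^{k+1})$ be a Borel set, and suppose that a uniformly random pair of unit vectors with inner product $1-2\gamma$ lies in $E\times E$ with probability zero. Then $E$ has measure at most $e^{-ck}$.
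\end{lemma}

\begin{proof}
Put
\begin{equation}\label{eq:ts}
t=2\lceil\gamma k/2\rceil,\qquad s=\sqrt{\gamma k/t}\le1,
\end{equation}
so that $t$ is even and $\beta k/2<t<(1-\beta/2)k$. Map $x\in\{-1,1\}^k$ to the unit vector $(sx/\sqrt k,\sqrt{1-s^2})$. Points at Hamming distance $t$ go to vectors with inner product $1-2s^2t/k=1-2\gamma$. After a random orthogonal transformation, the preimage of $E$ almost surely avoids the distance $t$, and its expected density is the measure of $E$. Now apply Theorem~\ref{thm:FR}.
\end{proof}

For lower bounds on $\alpha_n$ we use a familiar random version of the construction of Larman and Rogers \cite{LarmanRogers}.

\begin{lemma}\label{lem:centres}
Let $Y\subseteq\RR^n$ be finite and let $R,\ell>0$. There are a set $Z\subseteq Y$ with $|Z|\ge(1+\ell/R)^{-n}|Y|$ and centres $o(y)\in\RR^n$, for $y\in Z$, such that $\|y-o(y)\|\le R$, and $o(y)=o(y')$ whenever $\|y-y'\|\le\ell$. In particular, $\alpha_n(T)\ge4^{-n}$ if $|T|\ge2$.
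\end{lemma}

\begin{proof}
Sample an infinite sequence of independent uniform points from a ball containing the $(R+\ell)$-neighbourhood of $Y$. Let $o(y)$ be the first of them within distance $R+\ell$ of $y$, and put $y$ in $Z$ if $\|y-o(y)\|\le R$. This has probability $(1+\ell/R)^{-n}$. If $y,y'\in Z$ are within distance $\ell$, then each is within $R+\ell$ of the other's centre, so the centres agree. For the last claim, let $\ell$ be the diameter of $T$ and $R=\ell/3$. Then $Z$ has no two points at distance $\ell$.
\end{proof}

Next we make colourings stationary. A \emph{system} on $\RR^N$ is a probability space $(\Omega,\mu)$ with a measure-preserving action $(\tau_v)_{v\in\RR^N}$ of the additive group $\RR^N$. No continuity or measurability in $v$ is assumed. For an event $A$, a vector $v$ and a finite set $Y$, write
$$
A_v=\tau_v^{-1}A,\qquad A_Y=\bigcap_{y\in Y}A_y .
$$
We think of $\{v:\omega\in A_v\}$ as a random subset of $\RR^N$, which contains $Y$ on the event $A_Y$. Accordingly, $A$ is \emph{$T$-free} if $\mu(A_{T'})=0$ for every copy $T'$ of $T$.

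\begin{lemma}\label{lem:system}
Let $T$ be finite. Some system on $\RR^N$ has a $T$-free event of measure at least $\alpha_N(T)$. If $\RR^N\xrightarrow{r}T$ fails, then some system on $\RR^N$ can be partitioned into $r$ events which are $T$-free.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq\{0,1\}^{\RR^N}$ be the compact space of $T$-free sets, with $\tau_v\omega=\omega-v$, and let $A=\{\omega:0\in\omega\}$. For finite $Y$, choose a $T$-free $Z\subseteq Y$ with $|Z|\ge\alpha_N(T)|Y|$, and let $\mu_Y$ be the law of $Z-y$ for a uniform $y\in Y$. Let $Y$ run through a F\o lner net of the discrete abelian group $\RR^N$. Any weak limit point $\mu$ of the $\mu_Y$ is invariant, and $\mu(A)\ge\alpha_N(T)$ because $A$ is clopen. For the second claim, average in the same way the translates of one $r$-colouring with $T$-free classes, and partition according to the colour of the origin.
\end{proof}

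Our last tool replaces an event by a larger one that moves continuously. Part (ii) says that, for most spheres, a random set that misses the sphere still misses it after this enlargement.

\begin{proposition}\label{prop:transfer}
Let $A$ be an event in a system on $\RR^N$, where $N\ge3$. There are an event $A^*$ and a countable family $\cH$ of proper linear subspaces of $\RR^N$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu(A\setminus A^*)=0$, and $\mu(A^*_v\mathbin\triangle A^*)\to0$ as $v\to0$.
\item Let $V$ be a linear subspace of dimension at least $3$ lying in no member of $\cH$, and let $\Sigma=a+hS(V)$ with $a\in\RR^N$ and $h>0$. If an event $E$ satisfies $\mu(E\cap A_v)=0$ for all $v\in\Sigma$, then $\mu(E\cap A^*_v)=0$ for all $v\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_v\psi=\psi\circ\tau_v$ act on the real Hilbert space $L^2(\mu)$. For a linear subspace $V\subseteq\RR^N$, let $H_V$ be the closed subspace of those $\psi$ for which $v\mapsto U_v\psi$ is continuous on $V$, and let $P_V$ be the orthogonal projection onto it. The space $H_V$ is preserved by every bounded operator that commutes with all the $U_v$. Hence $P_V$ commutes with all the $U_v$, and then with every $P_{V'}$. Since $H_V\cap H_{V'}=H_{V+V'}$, we obtain $P_VP_{V'}=P_{V+V'}$. Write $P=P_{\RR^N}$.

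\medskip\noindent\emph{Step 1: projections are local averages.} This step is a form of the decomposition of de~Leeuw and Glicksberg \cite{dLG}. We claim that for all $\psi$ and all $\eps>0$,
\begin{equation}\label{eq:hull}
P_V\psi\in\cK_\eps:=\overline{\operatorname{conv}}\,\{U_v\psi:v\in V,\ \|v\|\le\eps\}.
\end{equation}
Let $\psi_\eps$ be the element of least norm in $\cK_\eps$. Then $\|\chi-\psi_\eps\|^2\le\|\chi\|^2-\|\psi_\eps\|^2$ for all $\chi\in\cK_\eps$. As $\eps\downarrow0$ the norms $\|\psi_\eps\|$ increase and stay bounded, so $\psi_\eps$ converges to some $\psi_0\in\bigcap_\eps\cK_\eps$. If $v\in V$ and $\|v\|\le\eps/2$, then $\psi_0$ and $U_v\psi_0$ both lie in $\cK_\eps$ and have the same norm. Therefore
$$
\|U_v\psi_0-\psi_0\|\le2\bigl(\|\psi_0\|^2-\|\psi_\eps\|^2\bigr)^{1/2},
$$
which shows that $\psi_0\in H_V$. For $\chi\in H_V$ we have $\langle U_v\psi-\psi,\chi\rangle=\langle\psi,U_{-v}\chi-\chi\rangle\to0$ as $v\to0$ in $V$, so $\psi_0-\psi\perp H_V$. Thus $\psi_0=P_V\psi$, proving \eqref{eq:hull}.

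\medskip\noindent\emph{Step 2: the event $A^*$.} Put $f=P\one_A$, $\varphi=\one_A-f$ and $A^*=\{f>0\}$. By \eqref{eq:hull}, $0\le f\le1$. The functions $\min\{1,kf\}$ lie in $H_{\RR^N}$ and converge to $\one_{A^*}$, so $\one_{A^*}\in H_{\RR^N}$. Consequently $\mu(A\setminus A^*)=\langle\one_A,1-\one_{A^*}\rangle=\langle f,1-\one_{A^*}\rangle=0$. This proves (i).

\medskip\noindent\emph{Step 3: the family $\cH$.} Call a line $\ell$ through the origin \emph{bad} if $P_\ell\varphi\ne0$. By Zorn's lemma, choose a maximal family $\cL$ of bad lines in which any $N$ or fewer lines are linearly independent. For any $N$ members of $\cL$, the product of the corresponding projections is $P$, and $P\varphi=0$. Splitting $\varphi$ among the joint eigenspaces of finitely many of these commuting projections, we get
$$
\sum_{\ell\in\cL'}\|P_\ell\varphi\|^2\le(N-1)\|\varphi\|^2\qquad\text{for every finite }\cL'\subseteq\cL .
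$$
So $\cL$ is countable. Let $\cH$ consist of the zero subspace and the spans of at most $N-1$ members of $\cL$. By maximality, every bad line lies in a member of $\cH$.

\medskip\noindent\emph{Step 4: averaging on the sphere.} Let $V$, $\Sigma$ and $E$ be as in (ii), and fix $v_0\in hS(V)$. We first show that convex combinations of the $U_v\varphi$, with $v\in hS(V)$ arbitrarily close to $v_0$, can have arbitrarily small norm.

Choose $e\in S(V)$ with $0<\langle v_0,e\rangle<h$ such that $V'=V\cap e^\perp$ lies in no member of $\cH$. The latter condition excludes only countably many $e$. For $0<s<h$ and $\theta\in S(V')$, let
$$
v(s,\theta)=s\theta+\sqrt{h^2-s^2}\,e\in hS(V),
$$
and write $v_0=v(s_0,\theta_0)$. Fix a small $\eps>0$ and an integer $k$. As $\dim V'\ge2$, a translate of a member of $\cH$ meets $S(V')$ in a null set. We can therefore choose $\theta_1,\dots,\theta_k\in S(V')$ within $\eps$ of $\theta_0$ so that no difference $\theta_i-\theta_j$ with $i\ne j$ lies in a member of $\cH$.

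The lines spanned by these differences are not bad. By \eqref{eq:hull}, there are finitely supported real random variables $s_{ij}$ with $|s_{ij}|\le\eps/k^2$ and $\|\EE\,U_{s_{ij}(\theta_i-\theta_j)}\varphi\|\le1/k$. Take them independent, and put $s=s_0+\sum_{i\ne j}s_{ij}$. The operator $\EE\,U_{s(\theta_i-\theta_j)}$ is a product of commuting contractions, one of which is $\EE\,U_{s_{ij}(\theta_i-\theta_j)}$. Hence $\|\EE\,U_{s(\theta_i-\theta_j)}\varphi\|\le1/k$ for $i\ne j$. Using convexity and $\|\varphi\|\le1$,
$$
\Bigl\|\EE\,\frac1k\sum_{i}U_{v(s,\theta_i)}\varphi\Bigr\|^2
\le\EE\,\Bigl\|\frac1k\sum_iU_{s\theta_i}\varphi\Bigr\|^2
=\frac1{k^2}\sum_{i,j}\bigl\langle\EE\,U_{s(\theta_i-\theta_j)}\varphi,\varphi\bigr\rangle\le\frac2k,
$$
as required.

The hypothesis on $E$ says that $\langle\one_E,U_{a+v}f\rangle=-\langle\one_E,U_{a+v}\varphi\rangle$ for all $v\in hS(V)$. The left side is continuous in $v$, and the right side has arbitrarily small averages near $v_0$. Thus $\langle\one_E,U_{a+v_0}f\rangle=0$, that is, $\mu(E\cap A^*_{a+v_0})=0$.
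\end{proof}

By (i), there is a jointly measurable $F:\RR^N\times\Omega\to\{0,1\}$ such that, for each $v$,
\begin{equation}\label{eq:F}
F(v,\cdot)=\one_{A^*_v}\quad\text{almost surely.}
\end{equation}
Indeed, round $v$ to a point $v_j$ of a grid so fine that $\mu(A^*_v\mathbin\triangle A^*_{v_j})\le2^{-j}$ for all $v$, and take $F(v,\cdot)=\limsup_j\one_{A^*_{v_j}}$. It follows from \eqref{eq:F} that for fixed $x$ and $v$ we have $F(v,\tau_x\omega)=F(x+v,\omega)$ almost surely.

\section{Proof of Theorem~\ref{thm:colour}}\label{sec:colour}

Here is the idea. The points that complete a given copy of $B$ to a copy of $X$ form a sphere. If there is no monochromatic $X$, then a red copy of $B$ comes with a sphere containing no red point, at a prescribed position relative to one of its vertices. We call this a gap. We show that a gap in a random direction is exponentially unlikely. A randomly rotated witness contains too few copies of $B$ for any of them to have a gap, and yet one of them is monochromatic.

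We now give the details. Let $u$ be the orthogonal projection of $z$ onto $\aff(B)$ and let $h=\|z-u\|>0$. Since $|B|\ge2$, we can choose $b_0\in B$ different from $u$. After an isometry and a scaling, we may assume that $\aff(B)=\RR^d$, $b_0=0$ and $\|z\|=1$. Put $\beta=\min\{1-h^2,h^2/2\}$, so that $0<\beta<1/2$ and
\begin{equation}\label{eq:beta}
\beta\le\|u\|^2=1-h^2\le1-2\beta .
\end{equation}

Fix an event $A$ in a system on $\RR^N$, with $A^*$, $\cH$ and $F$ as above. For an embedding $g:\RR^n\to\RR^N$ with $n<N$, and $w\in\RR^n$ with $\|w\|<1$, define the sphere
$$
\Sigma(g,w)=\{y\in S(\RR^N):g^\top y=w\}=gw+\sqrt{1-\|w\|^2}\;S\bigl((g\RR^n)^\perp\bigr)
$$
and the \emph{gap event}
$$
G(g,w)=\{\omega:F(0,\omega)=1,\text{ and }F(y,\omega)=0\text{ for almost every }y\in\Sigma(g,w)\}.
$$
The indicator of this event is jointly measurable in $(g,w,\omega)$.

\begin{lemma}\label{lem:base}
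Suppose that $A$ is $X$-free and $n\le N-3$. Let $B'=x+\iota B\subseteq\RR^n$, where $\iota:\RR^d\to\RR^n$ is an embedding, and put $w=\iota u$. Then for almost every embedding $g:\RR^n\to\RR^N$,
$$
A_{gB'}\subseteq\tau_{gx}^{-1}G(g,w)\quad\text{up to a null set.}
$$
\end{lemma}

\begin{proof}
For almost every $g$, the space $V=(g\RR^n)^\perp$ lies in no member of $\cH$. Every point $v$ of
$$
gx+\Sigma(g,w)=g(x+w)+hS(V)
$$
completes $gB'$ to a copy of $X$, so $\mu(A_{gB'}\cap A_v)=0$. Proposition~\ref{prop:transfer}(ii) gives $\mu(A_{gB'}\cap A^*_v)=0$ for all such $v$. By \eqref{eq:F} and Fubini's theorem, almost every $\omega\in A_{gB'}$ has $F(y,\tau_{gx}\omega)=0$ for almost every $y\in\Sigma(g,w)$. Finally, $x\in B'$, so Proposition~\ref{prop:transfer}(i) gives $F(0,\tau_{gx}\omega)=1$ for almost every $\omega\in A_{gB'}$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $c=c(\beta)>0$ such that, if $N-n>4/\beta$ and $\beta\le\|w\|^2\le1-\beta$, then a random embedding $g:\RR^n\to\RR^N$ satisfies
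$$
\EE_g\,\mu\bigl(G(g,w)\bigr)\le e^{-c(N-n)}.
$$
\end{lemma}

\begin{proof}
By invariance of the Haar measure, we may assume that $w$ is a positive multiple of the last basis vector. Condition on the first $n-1$ columns of $g$, and let $Z$ be the orthogonal complement of their span, so that $\dim Z=N-n+1$. The last column $e$ is uniform on $S(Z)$, and
$$
\Sigma(g,w)=\Sigma_e:=\{y\in S(Z):\langle y,e\rangle=\|w\|\}.
$$

Stationarity allows us to test each direction $e$ at a different point of space. We choose the point $-\lambda e$, where $\lambda=1/(2\|w\|)$. For $\omega\in\Omega$, let
$$
E_\omega=\{e\in S(Z):F(-\lambda e,\omega)=1,\text{ and }F(y-\lambda e,\omega)=0\text{ for almost every }y\in\Sigma_e\}.
$$
For fixed $e$, the event $\{e\in E_\omega\}$ agrees with $\tau_{-\lambda e}^{-1}G(g,w)$ up to a null set. So the conditional expectation of $\mu(G(g,w))$ equals the expected measure of $E_\omega$.

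For $y\in\Sigma_e$, write $y-\lambda e=-\lambda e'$. Then
$$
\|y-\lambda e\|^2=1-2\lambda\|w\|+\lambda^2=\lambda^2,\qquad
\langle e,e'\rangle=1-\frac{\|w\|}{\lambda}=1-2\|w\|^2 .
$$
Thus, when $y$ is uniform on $\Sigma_e$, the vector $e'$ is uniform among the points of $S(Z)$ having inner product $1-2\|w\|^2$ with $e$. If $e\in E_\omega$, then almost every such $e'$ has $F(-\lambda e',\omega)=0$, and so $e'\notin E_\omega$. By Lemma~\ref{lem:sphere}, every $E_\omega$ has measure at most $e^{-c(N-n)}$.
\end{proof}

Now let $W\subseteq\RR^N$ satisfy $W\xrightarrow{r}B$ and $N\ge C\log|W|$. Since $|B|\ge2$, we have $1\le r<|W|$. In particular $N\ge C\log2$, so we may assume that $N$ is large in terms of $d$ and $\beta$. Suppose that $\RR^N\xrightarrow{r}X$ fails. By Lemma~\ref{lem:system}, some system on $\RR^N$ has a partition into $X$-free events $A^1,\dots,A^r$. Denote their gap events by $G^1,\dots,G^r$.

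List the copies of $B$ in $W$ as $x_j+\iota_jB$ for $1\le j\le m$, where each $\iota_j:\RR^d\to\RR^N$ is an embedding and $m\le|W|^{|B|}$. Let $Q$ be a random orthogonal transformation of $\RR^N$, so that each $Q\iota_j$ is a random embedding. Every $\omega$ induces an $r$-colouring of $QW$, which has a monochromatic copy of $B$. Using stationarity, and then Lemma~\ref{lem:base} with $n=d$ and $B'=B$, we find that for almost every $Q$,
$$
1\le\sum_{i=1}^r\sum_{j=1}^m\mu\bigl(A^i_{Q\iota_jB}\bigr)\le\sum_{i=1}^r\sum_{j=1}^m\mu\bigl(G^i(Q\iota_j,u)\bigr).
$$
Averaging the right side over $Q$ and applying Lemma~\ref{lem:gap} gives $1\le|W|^{|B|+1}e^{-c(N-d)}$. This is false when $C$ is large enough, and Theorem~\ref{thm:colour} follows. \qed

\section{Proof of Theorem~\ref{thm:density}}\label{sec:density}

We keep the notation of Section~\ref{sec:colour}. The size of $W$ entered only through a union bound over gaps. To avoid it, we show that for a random $n$-dimensional subspace, all the gaps together are exponentially unlikely. The reason is that one gap for this subspace produces a whole $2n$-dimensional disc of gaps for a surrounding $3n$-dimensional subspace. By Lemma~\ref{lem:gap}, the gaps of the larger subspace occupy very little volume, and a set of very small volume cannot contain such discs in many directions.

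The last statement is a version of Falconer's estimate \cite{Falconer}, in which we track the dependence on the dimension. Let $\kappa_m$ be the volume of the unit ball in $\RR^m$.

\begin{lemma}\label{lem:planes}
Let $K\subseteq\RR^{3n}$ be a bounded Borel set of volume $\eps\kappa_{3n}$, and let $D\subseteq\RR^n$ be finite and nonempty. A random embedding $\jmath:\RR^n\to\RR^{3n}$ satisfies
$$
\EE_\jmath\,\max_{w\in D}\ \vol_{2n}\{p\in K:\jmath^\top p=w\}\le2^{n+1}\kappa_{2n}\,\eps^{2/3}.
$$
\end{lemma}

\begin{proof}
By outer regularity, we may assume that $K$ is open and $\eps>0$. Let $f=\one_K$ and $\hat f(\xi)=\int f(p)e^{-2\pi i\langle p,\xi\rangle}\,dp$. Let $f_t$ be the convolution of $f$ with a Gaussian density of variance $t$. The Fourier transform of $w\mapsto\int_{\jmath^\top p=w}f_t$ is $\zeta\mapsto\hat f_t(\jmath\zeta)$, and $|\hat f_t|\le|\hat f|$. Also $f_t\to1$ everywhere on $K$ as $t\to0$. Fourier inversion and Fatou's lemma therefore give, for every $w$,
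$$
\vol_{2n}\{p\in K:\jmath^\top p=w\}\le\int_{\RR^n}|\hat f(\jmath\zeta)|\,d\zeta .
$$
For any $R>0$, the region $\|\zeta\|\le R$ contributes at most $\eps\kappa_{3n}\kappa_nR^n$. By polar coordinates, Cauchy--Schwarz and Plancherel's theorem, the expected contribution of the rest is
$$
\frac{\kappa_n}{3\kappa_{3n}}\int_{\|\xi\|>R}\frac{|\hat f(\xi)|}{\|\xi\|^{2n}}\,d\xi
\le\frac{\kappa_n}{3\kappa_{3n}}(\eps\kappa_{3n})^{1/2}\bigl(3\kappa_{3n}R^{-n}\bigr)^{1/2}
\le\kappa_n\bigl(\eps R^{-n}\bigr)^{1/2}.
$$
Taking $R^n=\kappa_{3n}^{-2/3}\eps^{-1/3}$ bounds the total by $2\kappa_n\kappa_{3n}^{1/3}\eps^{2/3}$. Finally, comparing balls with products of balls shows that $\kappa_{3n}\le\kappa_n^3$ and $\kappa_n^2\le2^n\kappa_{2n}$.
\end{proof}

\begin{lemma}\label{lem:allgaps}
There is $C_0=C_0(\beta)\ge4$ with the following property. Let $N\ge C_0n$, and let $D\subseteq\RR^n$ be a finite set of vectors of norm $\|u\|$. Then a random embedding $g:\RR^n\to\RR^N$ satisfies
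$$
\EE_g\,\mu\Bigl(\bigcup_{w\in D}G(g,w)\Bigr)\le e^{-N/C_0}.
$$
\end{lemma}

\begin{proof}
Write $g=g'\jmath$, where $\jmath:\RR^n\to\RR^{3n}$ and $g':\RR^{3n}\to\RR^N$ are independent random embeddings. Define the Borel set
$$
K(g',\omega)=\{p\in\RR^{3n}:\beta\le\|p\|^2\le1-\beta,\ \omega\in G(g',p)\},
$$
and denote its volume by $\eps(g',\omega)\kappa_{3n}$. Lemma~\ref{lem:gap} and Fubini's theorem give $\EE\,\eps\le e^{-c(N-3n)}$, where the expectation is over $g'$ and $\omega$.

Suppose that $\omega\in G(g,w)$ for some $w\in D$. If $y$ is uniform on $\Sigma(g,w)$, then $p=g'^\top y$ has a positive density on the disc $\{p:\jmath^\top p=w,\ \|p\|<1\}$, and conditionally on $p$ the point $y$ is uniform on $\Sigma(g',p)$. Hence $\omega\in G(g',p)$ for almost every $p$ in this disc. By \eqref{eq:beta}, every point of the disc has $\|p\|^2\ge\beta$, and the points with $\|p\|^2\le1-\beta$ form a smaller disc of radius at least $\sqrt\beta$. Therefore
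$$
\vol_{2n}\{p\in K(g',\omega):\jmath^\top p=w\}\ge\beta^n\kappa_{2n}.
$$
The set $K(g',\omega)$ does not depend on $\jmath$. For fixed $g'$ and $\omega$, Lemma~\ref{lem:planes} and Markov's inequality show that this happens for some $w\in D$ with probability at most $2(2/\beta)^n\eps(g',\omega)^{2/3}$. By Jensen's inequality, the quantity we wish to bound is at most
$$
2(2/\beta)^n\,e^{-2c(N-3n)/3}.
$$
For $C_0$ large enough, this is at most $e^{-N/C_0}$.
\end{proof}

We can now prove the theorem. The first inequality holds because a $B$-free set is $X$-free. For the second, put $C=3C_0$ and let $N\ge Cn$. By Lemma~\ref{lem:system}, there is an $X$-free event $A$, in a system on $\RR^N$, with $\mu(A)\ge\alpha_N(X)$.

Let $Y\subseteq\RR^n$ be any nonempty finite set. List its copies of $B$ as $B_j=x_j+\iota_jB$, and let $D$ be the set of vectors $\iota_ju$. By Lemma~\ref{lem:allgaps}, we can choose $g$ so that the conclusion of Lemma~\ref{lem:base} holds for every $B_j$, and so that $G=\bigcup_{w\in D}G(g,w)$ has measure at most $e^{-N/C_0}$. Put $A'=A\setminus G$. For each $j$, the event
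$$
A'_{gB_j}\subseteq A_{gB_j}\setminus\tau_{gx_j}^{-1}G
$$
is null. So the random set $\{y\in Y:\omega\in A'_{gy}\}$ is almost surely $B$-free, and its expected size is $\mu(A')|Y|$. Since $Y$ was arbitrary,
$$
\alpha_N(X)\le\alpha_n(B)+e^{-N/C_0}.
$$
Lastly, $e^{-N/C_0}\le e^{-N/C}e^{-2n}\le e^{-N/C}\alpha_n(B)$ by Lemma~\ref{lem:centres}. This proves Theorem~\ref{thm:density}.~\qed

\begin{proof}[Proof of Corollary~\ref{cor:log}]
If $\RR^N\xrightarrow{r}X$ fails, then $\alpha_N(X)\ge1/r$, and so $\alpha_n(B)\ge1/(2r)$. We can then repeatedly remove from $W$ a $B$-free set containing at least a $1/(2r)$ fraction of the remaining points. After $r'$ steps at most $|W|e^{-r'/(2r)}<1$ points remain, contradicting $W\xrightarrow{r'}B$.
\end{proof}

It remains to show that the loss in dimension is necessary. Let $B=\{(\pm\frac12,0)\}$ and $X=B\cup\{(0,h)\}$, where $0<h\le\frac12$. Theorem~\ref{thm:FR} gives $\alpha_n(B)\le e^{-c_0n}$ for large $n$, with $c_0>0$ absolute. Given a finite $Y\subseteq\RR^N$, apply Lemma~\ref{lem:centres} with $\ell=1$ and $R=1/(16h)$, and divide $Z$ into classes according to the value of $\lfloor8\|y-o(y)\|^2\rfloor$. The points of a copy of $X$ in $Z$ share a centre, which we take as the origin. If the copy has base $x_1,x_2$, with midpoint $m$, and apex $x_3$, then
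$$
\|x_1\|^2+\|x_2\|^2-2\|x_3\|^2=\tfrac12+2\bigl(\|m\|^2-\|x_3\|^2\bigr)\ge\tfrac12-4Rh=\tfrac14 .
$$
This is impossible within one class. Hence $\alpha_N(X)\ge(1+16h)^{-N}/(8R^2+1)$, and the constant in Theorem~\ref{thm:density} must satisfy $C\ge c_0/(16h)$.

\section{Proof of Theorem~\ref{thm:trapezoid}}

The legs of $T$, when extended, meet at a point, which we take as the origin. After scaling,
$$
T=\{\lambda y,\ (\lambda+1)y,\ \lambda y',\ (\lambda+1)y'\},
$$
where $\lambda>0$ and $y,y'$ are unit vectors with $\|y-y'\|^2=4\gamma$ for some $0<\gamma<1$. The plan is to use Theorem~\ref{thm:FR} twice. A small cube shows that a dense set contains many legs, and a much larger cube supplies two legs that point at the origin and make the correct angle.

Let $L$ be a large constant, and let $m$ be the largest multiple of $4$ with $m(L+1)\le N$. Put $k=mL/2$, and define $t$ and $s$ by \eqref{eq:ts}. For $N$ large, Theorem~\ref{thm:FR} gives an absolute constant $c_1>0$ and a constant $c_2>0$, depending only on $\gamma$, with the following properties. A subset of $\{0,1\}^m$ avoiding the Hamming distance $m/2$ has density at most $e^{-c_1m}$, and a subset of $\{-1,1\}^k$ avoiding the Hamming distance $t$ has density at most $e^{-c_2k}$. We choose $L\ge6/c_2$.

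For a system of signs $\sigma=(\sigma_1,\dots,\sigma_m)$, with $\sigma_j\in\{-1,1\}^L$, define the linear map
$$
\phi_\sigma:\RR^m\to(\RR^{L+1})^m\subseteq\RR^N,\qquad
\phi_\sigma(x)=\sqrt{\frac2m}\,\Bigl(x_j\Bigl(\frac{s\sigma_j}{\sqrt L},\sqrt{1-s^2}\Bigr)\Bigr)_{j=1}^m .
$$
By Lemma~\ref{lem:system}, some system on $\RR^N$ has a $T$-free event $A$ with $\mu(A)\ge\alpha_N(T)$.

Fix $x,x'\in\{0,1\}^m$ at Hamming distance $m/2$, and put $y_\sigma=\phi_\sigma(x-x')$. This is a unit vector which depends on only $k$ of the signs, so we regard it as indexed by $\sigma\in\{-1,1\}^k$. If $\sigma$ and $\sigma'$ differ in $t$ places, then $\|y_\sigma-y_{\sigma'}\|^2=4s^2t/k=4\gamma$. As $A$ is $T$-free, the set of $\sigma$ with $\omega\in A_{\lambda y_\sigma}\cap A_{(\lambda+1)y_\sigma}$ almost surely avoids the distance $t$. Taking its expected density and using stationarity, we obtain
\begin{equation}\label{eq:legs}
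\EE_\sigma\,\mu\bigl(A_{\phi_\sigma(x)}\cap A_{\phi_\sigma(x')}\bigr)\le e^{-c_2k}\le e^{-3m}.
\end{equation}

On the other hand, for uniformly random signs, the set $\{x\in\{0,1\}^m:\omega\in A_{\phi_\sigma(x)}\}$ has expected density $\mu(A)$. Its density is at most $e^{-c_1m}$ unless it contains a pair at distance $m/2$. There are fewer than $4^m$ such pairs, so \eqref{eq:legs} gives
$$
\alpha_N(T)\le\mu(A)\le e^{-c_1m}+4^me^{-3m}.
$$
This is exponentially small in $N$. The same then holds for every iterated pyramid over $T$, by Theorem~\ref{thm:density}.

Finally, the vertices of $T$ satisfy $x_1-x_2=\rho(x_3-x_4)$, where $\rho=\lambda/(\lambda+1)\in(0,1)$. In a copy of $T$ inside a product of simplices, this relation would hold in each factor. The vertices of a simplex are affinely independent, so $x_1$ and $x_2$ would agree in every factor, which is absurd. Since $X$ contains $T$, Theorem~\ref{thm:trapezoid} follows. \qed

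\begin{thebibliography}{99}

\bibitem{Davies}
J.~Davies.
\newblock Measurable obstructions for unmeasurable colourings.
\newblock arXiv:2610.12301, 2026.

\bibitem{dLG}
K.~de~Leeuw and I.~Glicksberg.
\newblock The decomposition of certain group representations.
\newblock {\em J. Analyse Math.}, 15:135--192, 1965.

\bibitem{EGMRSS}
P.~Erd\H{o}s, R.~L. Graham, P.~Montgomery, B.~L. Rothschild, J.~Spencer, and E.~G. Straus.
\newblock Euclidean Ramsey theorems.~I.
\newblock {\em J. Combin. Theory Ser. A}, 14:341--363, 1973.

\bibitem{Falconer}
K.~J. Falconer.
\newblock Continuity properties of $k$-plane integrals and Besicovitch sets.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 87:221--226, 1980.

\bibitem{FR87}
P.~Frankl and V.~R\"odl.
\newblock Forbidden intersections.
\newblock {\em Trans. Amer. Math. Soc.}, 300:259--286, 1987.

\bibitem{FR90}
P.~Frankl and V.~R\"odl.
\newblock A partition property of simplices in Euclidean space.
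\newblock {\em J. Amer. Math. Soc.}, 3:1--7, 1990.

\bibitem{ILW}
M.-R. Ivan, I.~Leader, and M.~Walters.
\newblock Generalised prisms and Euclidean Ramsey theory.
\newblock arXiv:2606.13472, 2026.

\bibitem{KKV}
M.~Koshelev, A.~Kupavskii, and V.~Voronov.
\newblock Ordinary and measurable colorings of Euclidean three-space.
\newblock arXiv:2610.18907, 2026.

\bibitem{Kriz91}
I.~K\v{r}\'i\v{z}.
\newblock Permutation groups in Euclidean Ramsey theory.
\newblock {\em Proc. Amer. Math. Soc.}, 112:899--907, 1991.

\bibitem{Kriz92}
I.~K\v{r}\'i\v{z}.
\newblock All trapezoids are Ramsey.
\newblock {\em Discrete Math.}, 108:59--62, 1992.

\bibitem{LarmanRogers}
D.~G. Larman and C.~A. Rogers.
\newblock The realization of distances within sets in Euclidean space.
\newblock {\em Mathematika}, 19:1--24, 1972.

\bibitem{LRW}
I.~Leader, P.~A. Russell, and M.~Walters.
\newblock Transitive sets in Euclidean Ramsey theory.
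\newblock {\em J. Combin. Theory Ser. A}, 119:382--396, 2012.

\bibitem{LiSu}
S.~Li and Y.~Su.
\newblock Every $n$ points in the plane contain $(m_1+o(1))n$ points with no unit distance.
\newblock arXiv:2610.15424, 2026.

\bibitem{Mirabi}
M.~Mirabi.
\newblock One-point extensions of Euclidean Ramsey sets.
\newblock arXiv:2608.11736, 2026.

\bibitem{Moore}
K.~Moore.
\newblock A pyramid with a Ramsey base is Ramsey.
\newblock arXiv:2608.09649, 2026.

\bibitem{Hyperbolic}
On the chromatic number of the hyperbolic plane.
\newblock arXiv:2612.23347, 2026.

\bibitem{OpenAIRamsey}
OpenAI.
\newblock A classification of finite Euclidean Ramsey configurations.
\newblock Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{OpenAIPlane}
OpenAI.
\newblock The Euclidean plane is not five-colorable.
\newblock Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem{Palvolgyi}
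D.~P\'alv\"olgyi.
\newblock A cyclic non-Ramsey heptagon.
\newblock arXiv:2609.23327, 2026.

\end{thebibliography}

\end{document}
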